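\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}

\title{\bfseries On ordinary and fully simple maps\\[4pt]
\large Monotone Hurwitz numbers, disks and cylinders via one commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a unitarily invariant matrix model, products of traces and products of entries
along disjoint cycles have expectation values related by double monotone Hurwitz
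numbers. This theorem of Borot and Garcia-Failde is the main result on fully simple
maps in Garcia-Failde's thesis. We prove both of its formulas in about a page.
Differentiating the invariance once shows that summation over one index acts as $N$
plus a Jucys--Murphy element. Iteration gives the strictly monotone numbers, and a
geometric series gives the weakly monotone ones. The proof uses no Haar integration,
characters, Schur--Weyl duality or bijections. The same identity also yields the
formulas of the thesis for fully simple disks and cylinders.
\end{abstract}

\section{Introduction}

We first recall the three kinds of objects involved, in the notation of the thesis
\cite{GF}. We then state the results and compare our proof with the earlier ones.

\subsection{Maps}

A \emph{map} is an oriented surface glued from finitely many faces along their sides.
Some faces are labelled rooted polygons, called \emph{boundaries}. An internal face may
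have any genus $h$ and any number $s\geq1$ of contours, of lengths $m_1,\dots,m_s$, and
it carries a formal weight $t^h_{m_1,\dots,m_s}$. These are the stuffed maps of
\cite{Bor}. Usual maps and maps with loops are obtained by specializing the weights.
We require every connected component to contain a boundary. The weight of a map is the
product of the weights of its internal faces. We write $\chi$ for the Euler
characteristic of the surface with the boundary faces removed.

A boundary of length $\ell$ has $\ell$ corners. A map is \emph{fully simple} if all the
corners of its boundaries lie at distinct vertices, and \emph{ordinary} if no condition
is imposed. Connected maps of genus $0$ with one or two boundaries are \emph{disks} or
\emph{cylinders}. Let $F_\ell,F_{\ell_1,\ell_2}$ count the ordinary ones with given
boundary lengths, and $H_\ell,H_{\ell_1,\ell_2}$ the fully simple ones. Put
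\begin{align*}
W(x)&=\frac1x+\sum_{\ell\geq1}\frac{F_\ell}{x^{\ell+1}}, &
W_2(x_1,x_2)&=\sum_{\ell_1,\ell_2\geq1}
   \frac{F_{\ell_1,\ell_2}}{x_1^{\ell_1+1}x_2^{\ell_2+1}},\\
X(w)&=\frac1w+\sum_{\ell\geq1}H_\ell\,w^{\ell-1}, &
X_2(w_1,w_2)&=\sum_{\ell_1,\ell_2\geq1}
   H_{\ell_1,\ell_2}\,w_1^{\ell_1-1}w_2^{\ell_2-1}.
\end{align*}

\subsection{Hurwitz numbers}

For $\lambda\vdash L$, let $C_\lambda\subset\Sym_L$ be the class of permutations of
cycle type $\lambda$, and let $|\Aut\lambda|=L!/|C_\lambda|$. Permutations are composed
from right to left. For a transposition $\tau=(a\;b)$, put $\max\tau=\max(a,b)$. The
\emph{strictly monotone double Hurwitz number} is
\begin{equation}\label{hurwitz}
[E_r]_{\lambda,\mu}=\frac1{L!}\,\#\big\{(\alpha,\tau_1,\dots,\tau_r)\;\big|\;
\alpha\in C_\lambda,\ \ \tau_r\cdots\tau_1\alpha\in C_\mu,\ \
\max\tau_1<\dots<\max\tau_r\big\},
\end{equation}
where the $\tau_i$ are transpositions. The \emph{weakly monotone} number
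$[H_r]_{\lambda,\mu}$ is defined in the same way, with $\leq$ in place of $<$.

\subsection{Matrix models}

Let $M$ be an $N\times N$ hermitian matrix. A linear form $\langle\cdot\rangle$ on the
polynomials in its entries is \emph{invariant} if
$\langle f(UMU^{-1})\rangle=\langle f(M)\rangle$ for every unitary $U$. The expectation
under any unitarily invariant measure with finite moments is an example. Another comes
from the formal measure that generates maps,
\begin{equation}\label{measure}
\dd M\,\exp\bigg(-\frac N2\Tr M^2+\sum_{h\geq0,\;s\geq1}\frac{N^{2-2h-s}}{s!}
\sum_{m_1,\dots,m_s\geq1}t^h_{m_1,\dots,m_s}\prod_{i=1}^s\frac{\Tr M^{m_i}}{m_i}\bigg),
\end{equation}
normalized by $\langle1\rangle=1$. Its expectation values are power series in the
weights $t$, and each coefficient is an invariant linear form.

For $L\leq N$ and $\sigma\in C_\lambda\subset\Sym_L$, set
\[
p_\sigma=p_\lambda=\prod_i\Tr M^{\lambda_i},\qquad\qquad
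\cP_\sigma=\prod_{a=1}^LM_{a,\sigma(a)}.
\]
The \emph{ordinary} and \emph{fully simple correlators} are $\langle p_\lambda\rangle$
and $\langle\cP_\lambda\rangle:=\langle\cP_\sigma\rangle$. Since permutation matrices
are unitary, the latter depends only on $\lambda$, and any $L$ distinct indices could
replace $1,\dots,L$.

\subsection{Outline of results}

\subsubsection{The transition between ordinary and fully simple correlators}

The following theorem appears under the heading ``Main result'' in \cite{GF}, as
Theorem~3.1.8, and is announced there as Theorem~1.7.3. It was obtained in \cite{BG}.

\begin{theorem}\label{main}
Let $N\geq L\geq1$ and let $\langle\cdot\rangle$ be invariant. For partitions $\lambda$
and $\mu$ of $L$,
\begin{align}
\frac{\langle p_\mu\rangle}{|\Aut\mu|}
&=\sum_{\lambda\vdash L}N^{L}\Big(\sum_{r\geq0}N^{-r}[E_r]_{\mu,\lambda}\Big)
  \langle\cP_\lambda\rangle,\label{strict}\\
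\frac{\langle\cP_\lambda\rangle}{|\Aut\lambda|}
&=\sum_{\mu\vdash L}N^{-L}\Big(\sum_{r\geq0}(-N)^{-r}[H_r]_{\lambda,\mu}\Big)
  \langle p_\mu\rangle.\label{weak}
\end{align}
The series in \eqref{weak} converges absolutely.
\end{theorem}

The condition $N\geq L$ is the one under which $\cP_\lambda$ exists, so this is the full
range of the statement. (If $\langle\cP_\lambda\rangle$ is read as $0$ for $N<L$, then
\eqref{strict} fails for the identity matrix.) The whole proof is in
Section~\ref{proof}, which cites nothing. Section~\ref{maps} translates the theorem into
a statement on maps, where $N$ is an indeterminate and there is no restriction on $L$.

\subsubsection{Earlier proofs}

The original proof \cite{BG,GF} averages over the Haar measure and inserts the character
formula for the Weingarten function. It then uses the Frobenius formula, the hook-length
formulas and the spectrum of the Jucys--Murphy elements. Lacroix and Zuber \cite{LZ}
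obtain closely related formulas from the Harish-Chandra--Itzykson--Zuber integral and
Weingarten calculus.

Borot, Charbonnier, Do and Garcia-Failde \cite{BCDG} gave two bijective proofs of
\eqref{strict}, stated for maps and their generalizations. They deduce \eqref{weak} by
orthogonality of characters. In \cite{BCGLS} this inversion is done using the centrality
of symmetric polynomials in the Jucys--Murphy elements.

The shortest earlier route we know combines two classical theorems. By Schur--Weyl
duality, $\langle M^{\otimes L}\rangle$ is a linear combination of permutations, so
$\langle p_\sigma\rangle$ is the convolution of $\langle\cP_\sigma\rangle$ with
$N^{\#\text{cycles}}$; see \cite{CC,CMSS,Gab}. By Jucys' identity \cite{Juc}, this kernel
is a product of factors $N+J_k$; see \cite{Nov,ZJ}. The work in that argument lies in the
two theorems quoted. We need neither, since each factor $N+J_k$ comes directly from one
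commutator.

Two earlier ideas are close to ours. The first is Samuel's recursion for the Weingarten
function \cite{Sam}. In the proof by Collins and Matsumoto \cite[Proposition~2.2]{CM}, the
factor $N+J_k$ also arises from summing over one index, but the summands are evaluated
with the Weingarten formula. The second is the vertex splitting of \cite{BCDG}, which is
the combinatorial counterpart of our Lemma~\ref{step}; see Remark~\ref{split}.
Differentiating a symmetry to get a Ward identity is standard. Our contribution is to
apply it to partly summed correlators, where it proves the theorem on its own.

\subsubsection{Disks and cylinders}

The same lemma gives Proposition~1.7.1 and Theorem~1.7.2 of \cite{GF}, which are proved
there by bijective decompositions. They are the map versions of the $R$-transform formulas
of Voiculescu \cite{Voi} and of Collins, Mingo, \'Sniady and Speicher \cite{CMSS}.

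\begin{theorem}\label{planar}
We have $X(W(x))=x$ and, with $w_i=W(x_i)$,
\[
\Big(W_2(x_1,x_2)+\frac1{(x_1-x_2)^2}\Big)\dd x_1\,\dd x_2
=\Big(X_2(w_1,w_2)+\frac1{(w_1-w_2)^2}\Big)\dd w_1\,\dd w_2 .
\]
\end{theorem}

This application is proved in Section~\ref{cyl}. We do not treat the conjecture of
\cite{GF} on topological recursion, or the second part of the thesis, which concerns loop
nesting and does not rely on Theorem~\ref{main}.

\section{Correlators of invariant matrix models}\label{proof}

\subsection{Inserting matrices in the traces}

For $\sigma\in\Sym_L$ and complex $N\times N$ matrices $B_1,\dots,B_L$, define the
multilinear form
\[
T_\sigma(B_1,\dots,B_L)=\Big\langle\prod_{\text{cycles }(a_1\,\dots\,a_s)\text{ of }\sigma}
\Tr\big(B_{a_1}M\,B_{a_2}M\cdots B_{a_s}M\big)\Big\rangle .
\]
Write $e_{ij}$ for the matrix units and $\one$ for the identity matrix. Then
\begin{equation}\label{units}
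T_\sigma(e_{i_1j_1},\dots,e_{i_Lj_L})
=\Big\langle\prod_{a=1}^LM_{j_a,\,i_{\sigma(a)}}\Big\rangle .
\end{equation}

We use two properties of $T_\sigma$. First, exchanging $j_a$ and $j_k$ in \eqref{units}
has the same effect as replacing $\sigma$ by $\sigma(a\;k)$. By multilinearity,
\begin{equation}\label{exchange}
T_\sigma(\dots,e_{ak},\dots,e_{ka},\dots)
=T_{\sigma(a\;k)}(\dots,e_{aa},\dots,e_{kk},\dots),
\end{equation}
where the arguments shown are in positions $a$ and $k$, and the others are arbitrary.

Second, conjugating every $B_a$ by a unitary $U$ amounts to conjugating $M$ by $U^{-1}$,
so it does not change $T_\sigma$. Take $U=\exp(\theta A)$ with $A$ antihermitian and
differentiate at $\theta=0$:
\begin{equation}\label{ward}
\sum_{a=1}^LT_\sigma\big(B_1,\dots,[A,B_a],\dots,B_L\big)=0 .
\end{equation}
This identity is $\mathbb{C}$-linear in $A$, so it holds for every complex matrix $A$.

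\subsection{Summing over one index}

For $0\leq k\leq L$, define functions on $\Sym_L$ by
\[
f_k(\sigma)=T_\sigma(e_{11},\dots,e_{kk},\one,\dots,\one).
\]
Thus $f_0(\sigma)=\langle p_\sigma\rangle$ and
$f_L(\sigma)=\langle\cP_\sigma\rangle$. Let $J_k$ be the Jucys--Murphy operator
\[
(J_kf)(\sigma)=\sum_{a<k}f\big(\sigma(a\;k)\big).
\]

\begin{lemma}\label{step}
For $1\leq k\leq L$, we have $f_{k-1}=(N+J_k)f_k$.
\end{lemma}

\noindent\textbf{Proof.}
For $1\leq j\leq N$, apply \eqref{ward} with
\[
A=e_{jk},\qquad
(B_1,\dots,B_L)=(e_{11},\dots,e_{k-1,k-1},\,e_{kj},\,\one,\dots,\one).
\]
The commutators are
\[
[e_{jk},e_{aa}]=-\delta_{aj}\,e_{ak}\quad(a<k),\qquad
[e_{jk},e_{kj}]=e_{jj}-e_{kk},\qquad
[e_{jk},\one]=0 .
\]
Now sum over $j$. Since $\sum_j(e_{jj}-e_{kk})=\one-Ne_{kk}$, position $k$ contributes
$f_{k-1}(\sigma)-Nf_k(\sigma)$. A position $a<k$ contributes only for $j=a$, and by
\eqref{exchange} it gives $-f_k(\sigma(a\;k))$. The total is zero.
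\hfill$\Box$

\subsection{Main result}

\noindent\textbf{Proof of Theorem~\ref{main}.}
For the supremum norm, $\|J_k\|\leq k-1<N$. Hence $N+J_k$ has the inverse
$N^{-1}\sum_{m\geq0}(-J_k/N)^m$, and this series converges absolutely. By
Lemma~\ref{step},
\[
f_0=(N+J_1)\cdots(N+J_L)\,f_L,\qquad
f_L=(N+J_L)^{-1}\cdots(N+J_1)^{-1}f_0 .
\]
By definition, $(J_{k_1}\cdots J_{k_r}f)(\sigma)$ is the sum of
$f(\sigma\tau_1\cdots\tau_r)$ over the transpositions with $\max\tau_i=k_i$. Expanding the
two products therefore gives
\begin{align*}
\langle p_\sigma\rangle&=N^{L}\sum_{r\geq0}N^{-r}
 \sum_{\max\tau_1<\dots<\max\tau_r}\langle\cP_{\sigma\tau_1\cdots\tau_r}\rangle,\\
\langle\cP_\sigma\rangle&=N^{-L}\sum_{r\geq0}(-N)^{-r}
 \sum_{\max\tau_1\leq\dots\leq\max\tau_r}\langle p_{\sigma\tau_r\cdots\tau_1}\rangle .
\end{align*}
Sum the first line over $\sigma\in C_\mu$ and the second over $\sigma\in C_\lambda$, and
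divide by $L!$. In the first line, $\sigma\tau_1\cdots\tau_r$ has the cycle type of its
inverse $\tau_r\cdots\tau_1\sigma^{-1}$. In the second, $\sigma\tau_r\cdots\tau_1$ is
conjugate to $\tau_r\cdots\tau_1\sigma$. Definition \eqref{hurwitz}, with
$\alpha=\sigma^{-1}$ and $\alpha=\sigma$ respectively, now gives \eqref{strict} and
\eqref{weak}.
\hfill$\Box$

\begin{example}
For $L=2$, the identity $f_0=N(N+J_2)f_2$ reads
\begin{align*}
\langle(\Tr M)^2\rangle&=N^2\langle M_{11}M_{22}\rangle+N\langle M_{12}M_{21}\rangle,\\
\langle\Tr M^2\rangle&=N^2\langle M_{12}M_{21}\rangle+N\langle M_{11}M_{22}\rangle .
\end{align*}
\end{example}

\section{Counting maps}\label{maps}

Label the boundary corners of a map by $1,\dots,L$, and let $\sigma$ send each corner to
the next one along its boundary. Let $Z_k(\sigma)$ be the sum of $N^\chi$ times the
weight, over the maps with these boundaries in which the corners $1,\dots,k$ lie at
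distinct vertices. We call these $k$ corners \emph{pinned} and the others \emph{free}.
Thus $Z_0$ counts ordinary maps and $Z_L$ counts fully simple maps.

\begin{proposition}\label{wick}
For the measure \eqref{measure} with $N\geq L$, we have $f_k=N^{-k}Z_k$. Consequently,
with $N$ an indeterminate,
\begin{equation}\label{pin}
Z_{k-1}(\sigma)=Z_k(\sigma)+\frac1N\sum_{a<k}Z_k\big(\sigma(a\;k)\big).
\end{equation}
Formulas \eqref{strict} and \eqref{weak} hold as series in $N^{-1}$ with
$\langle p_\sigma\rangle$ replaced by $Z_0(\sigma)$ and $\langle\cP_\sigma\rangle$ by
$N^{-L}Z_L(\sigma)$.
\end{proposition}

\noindent\textbf{Proof.}
By \eqref{units}, $f_k(\sigma)$ is the sum of
$\langle\prod_aM_{i_a,i_{\sigma(a)}}\rangle$ over $i_{k+1},\dots,i_L$, with $i_a=a$ for
$a\leq k$. We apply the usual Wick expansion \cite{BIPZ,Bor}. It produces a sum over maps
with an index at each corner, the normalization cancelling the components without
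boundary. The covariance $N^{-1}\delta_{ad}\delta_{bc}$ of $M_{ab}$ and $M_{cd}$ forces the
index to be constant around each vertex. For a map with $V$ vertices, the edges and
internal faces contribute $N^{\chi-V}$ times the weight. The pinned corners carry
distinct indices, so they must lie at distinct vertices, and the other vertices contribute
$N^{V-k}$. This proves $f_k=N^{-k}Z_k$.

Lemma~\ref{step} now gives \eqref{pin} for all integers $N\geq L$. The coefficient of each
monomial in the $t$'s is a Laurent polynomial in $N$, so \eqref{pin} holds identically.
Iterating and inverting it as in the proof of Theorem~\ref{main} gives the last claim.
\hfill$\Box$

\begin{remark}\label{split}
Equation \eqref{pin} has a simple picture. Either corner $k$ avoids the vertices of the
pinned corners, or it shares a vertex with exactly one of them, say $a$. Splitting that
vertex between $a$ and $k$ raises $\chi$ by one and turns $\sigma$ into $\sigma(a\;k)$.
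Such splittings drive the simplification algorithm of \cite{BCDG}. Lemma~\ref{step} shows
that the resulting identity holds in every invariant model, whether or not it generates
maps.
\end{remark}

\section{Application: disks and cylinders}\label{cyl}

\subsection{Pinning along a boundary}

For $k\geq0$ and $\ell\geq1$, a boundary has \emph{type} $(k,\ell)$ if it consists of $k$
pinned corners followed by $\ell-1$ free ones. Take a boundary of type $(k,\ell+1)$ and
pin its first free corner $c$. The terms on the right of \eqref{pin} are as follows.
\begin{itemize}
\item In the first term, the boundary has type $(k+1,\ell)$.
\item The transposition of $c$ with the $a$-th pinned corner of the same boundary cuts
it into two boundaries, of types $(a,\ell)$ and $(k+1-a,1)$.
\item The transposition of $c$ with any corner of another boundary, of type $(m,1)$,
joins the two into a boundary of type $(k+m+1,\ell)$.
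\end{itemize}

For $k\geq1$, let $D_{k,\ell}$ count disks with a boundary of type $(k,\ell)$, and put
$D_{k,0}=\delta_{k,1}$. Then $D_{1,\ell}=F_\ell$ and $D_{k,1}=H_k$. Let $C_{k,\ell}$ count
cylinders whose first boundary has type $(k,\ell)$ and whose second boundary has length
$m\geq1$. The second boundary is either entirely pinned ($\varepsilon=1$) or entirely free
($\varepsilon=0$). Put $C_{k,0}=C_{0,1}=0$.

A connected map of genus $g$ with $n$ boundaries has $\chi=2-2g-n$. For one boundary, the
coefficient of $N$ in \eqref{pin} therefore gives
\begin{equation}\label{recD}
D_{k,\ell+1}=D_{k+1,\ell}+\sum_{a=1}^kD_{a,\ell}\,H_{k+1-a}\qquad(k\geq1).
\end{equation}
For two boundaries, subtract from \eqref{pin} the one-boundary identity multiplied by the
series of the second boundary. This removes the maps in which the second boundary is alone
in its component. The coefficient of $N^0$ then gives, for $k\geq0$,
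\begin{equation}\label{recC}
C_{k,\ell+1}=C_{k+1,\ell}
+\sum_{a=1}^k\big(C_{a,\ell}\,H_{k+1-a}+D_{a,\ell}\,C_{k+1-a,1}\big)
+\varepsilon m\,D_{k+m+1,\ell}.
\end{equation}
With our conventions, both identities also hold for $\ell=0$. We solve them by the
classical kernel method.

\subsection{Disks}

Let $\Phi(x,w)=\sum_{k\geq1,\,\ell\geq0}D_{k,\ell}\,w^kx^{-\ell-1}$. Multiplying
\eqref{recD} by $w^kx^{-\ell-1}$ and summing gives
\begin{equation}\label{kernelD}
\big(x-X(w)\big)\,\Phi(x,w)=w-W(x).
\end{equation}
Since $W(x)=x^{-1}+O(x^{-2})$, we may set $w=W(x)$. The series
$\Phi(x,W(x))=x^{-2}+O(x^{-3})$ is invertible, so $X(W(x))=x$. This is the first claim of
Theorem~\ref{planar}. Differentiating \eqref{kernelD} in $w$ at $w=W(x)$ also gives
\begin{equation}\label{diag}
\Phi(x,W(x))=-\frac1{X'(W(x))}=-W'(x).
\end{equation}

\subsection{Cylinders}

Multiply \eqref{recC} by $w^kx^{-\ell-1}$, and also by $v^{m-1}$ if $\varepsilon=1$ or by
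$y^{-m-1}$ if $\varepsilon=0$. Summing over $k,\ell\geq0$ and $m\geq1$ gives
\begin{equation}\label{kernelC}
\big(x-X(w)\big)\Psi(x,w)+K(x)
=S(w)\,\Phi(x,w)+\varepsilon\,\partial_v\,\frac{\Phi(x,w)-\Phi(x,v)}{w-v},
\end{equation}
where, with the weighted sum over $m$ understood,
\[
\Psi=\sum_{k,\ell\geq1}C_{k,\ell}\,w^kx^{-\ell-1},\qquad
K=\sum_{\ell\geq1}C_{0,\ell+1}\,x^{-\ell-1},\qquad
S=\sum_{k\geq1}C_{k,1}\,w^{k-1}.
\]
Let $Y(v\,|\,x)$ count cylinders with one pinned boundary of length $m$, weighted by
$v^{m-1}$, and one free boundary of length $\ell$, weighted by $x^{-\ell-1}$. We now set
$w=W(x)$ in \eqref{kernelC}, which eliminates $\Psi$. The fractions below lie in the
fraction field of the ring of formal power series.

For $\varepsilon=0$, we have $K=W_2(x,y)$ and $S=Y(w\,|\,y)$. By \eqref{diag},
\begin{equation}\label{first}
W_2(x,y)=-W'(x)\,Y\big(W(x)\,|\,y\big).
\end{equation}

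For $\varepsilon=1$, we have $K=Y(v\,|\,x)$ and $S=X_2(w,v)$. By \eqref{kernelD} and
\eqref{diag},
\[
\frac{\Phi(x,w)-\Phi(x,v)}{w-v}\bigg|_{w=W(x)}
=-\frac{W'(x)}{W(x)-v}+\frac1{x-X(v)},
\]
and therefore
\begin{equation}\label{second}
Y(v\,|\,x)=-W'(x)\Big(X_2(W(x),v)+\frac1{(W(x)-v)^2}\Big)+\frac{X'(v)}{(x-X(v))^2}.
\end{equation}

Take $(x,y)=(x_1,x_2)$ in \eqref{first}, and substitute \eqref{second} with
$(v,x)=(w_1,x_2)$. Since $X(w_1)=x_1$ and $X'(w_1)W'(x_1)=1$, we obtain
\[
W_2(x_1,x_2)=W'(x_1)W'(x_2)\Big(X_2(w_1,w_2)+\frac1{(w_1-w_2)^2}\Big)
-\frac1{(x_1-x_2)^2}.
\]
This completes the proof of Theorem~\ref{planar}.
\hfill$\Box$

\end{document}
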